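\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Card}{\#}

\title{Syntactic groups of finite bifix codes\\and Perrin's rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The syntactic groups of a prefix code $X$ are the maximal subgroups of the syntactic monoid of $X^*$, seen as permutation groups. A conjecture of Perrin states that a finite bifix code with a transitive syntactic group of degree $d$ and rank $k$ has at least $(k-1)d+1$ words. It is known to hold for $k \leq 2$. We show that it fails for every other group, since a bifix code with at most $d+2k-1$ words can then always be found. We next determine the correct lower bound. For each $k \geq 3$, at least $d+2$ words are needed, and this value is reached by transitive groups of rank $k$ and arbitrarily large degree.
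\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Given a finite prefix code $X$, a word can usually be covered by elements of $X$ in several ways. The syntactic groups of $X$ describe how these coverings are permuted when the word is extended, and they are among the classical invariants of the theory of codes~\cite{codes}. In~\cite{Schutzenberger}, Sch\"utzenberger showed that, apart from some cyclic groups, their size is bounded in terms of the number of words of $X$, however long these words are. This raises the question of how many words are needed to obtain a given group.

The expected answer involves the degree of the group and its rank, i.e.\ its minimal number of generators. It is the following conjecture, which goes back to Perrin~\cite{Perrin} and which we take in the form given in~\cite[Section~7.2]{bifix_Sturmian}.

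\begin{quote}
\textbf{Rank conjecture.} If a transitive permutation group of degree $d$ and rank $k$ is a syntactic group of a finite bifix code $X$, then $\Card X \geq (k-1)d+1$.
\end{quote}

Two results support it. In~\cite{Perrin_Rindone}, Perrin and Rindone proved that a finite prefix code with a non-cyclic syntactic group of degree $d$ has at least $d+1$ words, which is the case $k=2$. In~\cite{bifix_Sturmian}, the authors used Arnoux-Rauzy words to show that every transitive group of degree $d$ and rank $k$ is a syntactic group of a bifix code with exactly $(k-1)d+1$ words; see also the survey~\cite{survey}. As far as we know, these are the best general bounds available, and the conjecture has remained open for all $k \geq 3$.

The present paper settles the conjecture through two results.

The first one is an upper bound. We prove that every permutation group of degree $d \geq 5$ and rank $k \geq 1$ is a syntactic group of a binary bifix code with at most $d+2k-1$ words (Theorem~\ref{T:upper}). Consequently, \emph{every} transitive group of rank at least $3$ is a counterexample to the conjecture. It also follows that the least number of words needed for a non-cyclic transitive group of degree $d$ is $d+o(d)$, uniformly in the group.

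The second one is the inequality that replaces the conjectured one. A syntactic group of degree $d$ and rank $k \geq 3$ requires $d+2$ words, and this cannot be improved for any value of $k$, even for transitive groups and bifix codes (Theorem~\ref{T:sharp}).

We borrow the notion of covering from Gheeraert~\cite{Gheeraert}. To prove that a morphism increases the complexity of an eventually dendric word by an additive constant at most, rather than by a multiplicative one, she counts coverings and observes that their number only grows when one of them splits at a right special word. We look at similar splittings for $d$ coverings followed simultaneously. A code $X$ offers $\Card X-1$ splittings in total, and a new generator of the group appears only when all $d$ coverings split at once. This gives our lower bound. It also shows that the conjectured inequality holds when no splitting is shared between generators. Our codes are built so that almost all the splittings are shared, and the cost of the generators then becomes additive.

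\bigskip

We proceed in the following order. Section~\ref{S:definitions} contains the necessary background on codes and syntactic groups. In Section~\ref{S:coverings}, we count coverings and deduce the lower bound. Section~\ref{S:upper} is devoted to the construction of a small code for an arbitrary group, and includes an explicit counterexample with $11$ words. In Section~\ref{S:sharp}, we build the codes with $d+2$ words.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions}\label{S:definitions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\cA^*$ for the set of words on a finite alphabet $\cA$ and $\eps$ for the empty word. Two words are \emph{prefix} (resp., \emph{suffix}) \emph{comparable} when one of them begins (resp., ends) with the other. A non-empty set of non-empty words is a \emph{prefix} (resp., \emph{suffix}) \emph{code} if no two of its elements are prefix (resp., suffix) comparable. It is a \emph{bifix code} if it is both.

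Permutations act on the right, so $ig$ is the image of $i$ under $g$ and $gh$ means $g$ followed by $h$. The \emph{degree} of a permutation group is the number of points on which it acts, always finite here. Its \emph{rank} is the least size of a generating set. We identify two permutation groups that only differ by a renaming of the points. We set $[N] = \{0, \dots, N-1\}$.

Let $X$ be a finite prefix code and let $P$ be the set of proper prefixes of its words. The \emph{literal automaton} of $X^*$ has $P$ as set of states and $\eps$ as initial and final state. For $p \in P$ and $c \in \cA$, we have $p \cdot c = pc$ if $pc \in P$, we have $p \cdot c = \eps$ if $pc \in X$, and $p \cdot c$ is undefined otherwise. For $I \subseteq P$ and $w \in \cA^*$, we denote by $I \cdot w$ the set of those states $p \cdot w$, $p \in I$, that are defined. Observe that a path whose label $w$ is at least as long as every word of $X$ goes through $\eps$. Its last state is then a suffix of $w$.

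The \emph{minimal automaton} of $X^*$ is obtained by identifying the states from which the same words lead to $\eps$. The partial maps defined by words on its states form the \emph{syntactic monoid} of $X^*$. A \emph{syntactic group} of $X$ is a maximal subgroup of this monoid, acting on the image of its idempotent. This action is faithful. We refer to~\cite{codes} and~\cite[Section~7]{bifix_Sturmian} for more details.

It will be more convenient to work in the literal automaton.

\begin{defi}
A non-empty set $I \subseteq P$ is \emph{stable} if there is a non-empty word $u$ such that $P \cdot u = I \cdot u = I$. For a non-empty set $I \subseteq P$, we denote by $G_X(I)$ the group of the permutations of $I$ induced by the words $w$ such that $I \cdot w = I$.
\end{defi}

The next lemma is a variant of the usual description of maximal subgroups as holonomy groups.

\begin{lem}\label{L:literal}
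Let $X$ be a finite prefix code. If $I$ is stable, then $G_X(I)$ is a syntactic group of $X$. Conversely, every non-trivial syntactic group of $X$ is of this form.
\end{lem}
\begin{proof}
Let $\pi$ be the projection of $P$ onto the states of the minimal automaton and let $\ell$ be the maximal length of a word of $X$. As $\eps$ can be reached from every state, $p \cdot w$ is defined if and only if $\pi(p) \cdot w$ is. Moreover,
\begin{equation}\label{E:merge}
    \text{if } \pi(p) = \pi(p'),\ |w| \geq \ell \text{ and } p \cdot w \text{ is defined, then } p \cdot w = p' \cdot w.
\end{equation}
Indeed, some prefix of $w$ leads from $p$ to $\eps$, thus also from $p'$ to $\eps$.

Let $u \neq \eps$ be such that $P \cdot u = I \cdot u = I$. Replacing $u$ by a power, we can assume that $|u| \geq \ell$ and that $u$ fixes each state of $I$. Then $\pi$ is injective on $I$ by~\eqref{E:merge}, and $u$ defines an idempotent $e$ of the syntactic monoid with image $\pi(I)$. If a word $w$ permutes $\pi(I)$, then $uwu$ induces the same permutation and defines an element of the maximal subgroup containing $e$. This syntactic group therefore consists of all the permutations of $\pi(I)$ induced by words.

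A word that permutes $I$ induces the corresponding permutation of $\pi(I)$. Conversely, assume that $w$ permutes $\pi(I)$. If $p, p' \in I$ are such that $\pi(p) \cdot w = \pi(p')$, then $p \cdot wu = p' \cdot u = p'$ by~\eqref{E:merge}. Thus $wu$ induces the corresponding permutation of $I$, and the first claim follows.

Finally, a non-trivial syntactic group contains the map defined by some non-empty word. A power $u$ of this word acts as an idempotent on $P$, hence defines the idempotent of the group. The set $I = P \cdot u$ is stable and, by the above, the group is $G_X(I)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coverings}\label{S:coverings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $X$ is a finite prefix code on any alphabet. A \emph{covering} of a word $w$ is a path labeled by $w$ in the literal automaton. Such a path, starting at $p$, places $w$ after the prefix $p$ in a product of words of $X$. This is the notion used in~\cite{Gheeraert}, for a morphism mapping the letters bijectively to the words of $X$, except that we do not record how the last code word continues after $w$.

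For $p \in P$, let $E^+(p)$ be the set of letters $c$ such that $p \cdot c$ is defined. A covering ending at $p$ can be extended by one letter in $\Card E^+(p)$ ways, so it splits only if $\Card E^+(p) \geq 2$. Each non-empty word of $P \cup X$ can be uniquely written $pc$ with $p \in P$ and $c \in E^+(p)$, therefore
\begin{equation}\label{E:budget}
    \sum_{p \in P} (\Card E^+(p) - 1) = \Card X - 1.
\end{equation}

To follow several coverings at the same time, we use the following graph.

\begin{defi}
Let $I$ be a stable set. The vertices of the \emph{graph of coverings} $\cG(I)$ are the sets $I \cdot v$, where $v$ is a prefix of a word $w$ such that $I \cdot w = I$. There is an edge labeled by the letter $c$ from $J$ to $J \cdot c$ whenever both sets are vertices. The number of edges leaving $J$ is denoted $\delta(J)$, and $J$ is \emph{right special} if $\delta(J) \geq 2$.
\end{defi}

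This graph is strongly connected, and $\delta(J) \geq 1$ for all $J$ since $I$ is stable. Reading a word cannot increase the size of a set. All the vertices thus have the same size as $I$, and a path from $J$ to $J'$ induces a bijection from $J$ to $J'$. The closed paths at $I$ induce exactly the elements of $G_X(I)$. The classical spanning tree argument then gives the following bound.

\begin{lem}\label{L:tree}
If $I$ is stable, the rank of $G_X(I)$ is at most $1 + \sum_J (\delta(J) - 1)$, where $J$ ranges over the vertices of $\cG(I)$.
\end{lem}
\begin{proof}
Take a spanning tree of $\cG(I)$ directed away from $I$, and let $t_J : I \to J$ be the bijection induced by the path from $I$ to $J$ in this tree. To an edge $e$ from $J$ to $J'$ inducing the bijection $f$, we associate the permutation $g_e = t_J f t_{J'}^{-1}$ of $I$. If $r$ is induced by a path from $J'$ to $I$, then $g_e = (t_J f r)(t_{J'} r)^{-1}$, so $g_e \in G_X(I)$. A closed path $e_1 \dots e_m$ at $I$ induces $g_{e_1} \dots g_{e_m}$, and $g_e$ is trivial if $e$ is in the tree. Hence, $G_X(I)$ is generated by the permutations associated with the other edges, and there are $1 + \sum_J (\delta(J)-1)$ such edges.
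\end{proof}

\begin{prop}\label{P:lower}
If a finite prefix code $X$ has a syntactic group of degree $d$ and rank $k \geq 1$, then
\[
    k - 1 \leq \binom{\Card X - 1}{d}.
\]
In particular, $\Card X \geq d+1$ if $k = 2$ and $\Card X \geq d+2$ if $k \geq 3$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:literal}, the group is $G_X(I)$ for a stable set $I$ of size $d$. For $j \geq 2$, let $n_j$ be the number of states $p$ such that $\Card E^+(p) \geq j$. By~\eqref{E:budget}, we have $\sum_{j \geq 2} n_j = \Card X - 1$. If $\delta(J) \geq j$, then $J$ consists of $d$ of these $n_j$ states. Using Lemma~\ref{L:tree}, we get
\[
    k - 1 \leq \sum_{j \geq 2} \Card \{J \mid \delta(J) \geq j\} \leq \sum_{j \geq 2} \binom{n_j}{d} \leq \binom{\Card X - 1}{d}.
\]
The last term is $0$ if $\Card X \leq d$ and it is $1$ if $\Card X = d+1$.
\end{proof}

The inequality obtained for $k = 2$ is the one of Perrin and Rindone~\cite{Perrin_Rindone}.

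\begin{rem}\label{R:disjoint}
Assume that the right special vertices of $\cG(I)$ are pairwise disjoint. Since $\delta(J) \leq \Card E^+(p)$ for all $p \in J$, Lemma~\ref{L:tree} and~\eqref{E:budget} give
\[
    d(k-1) \leq \sum_{J} \sum_{p \in J} (\delta(J) - 1) \leq \Card X - 1,
\]
which is the conjectured inequality. In a counterexample, several right special vertices must therefore have states in common.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Codes with a prescribed group}\label{S:upper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In view of Remark~\ref{R:disjoint}, we give two different roles to the $d$ coverings. All of them but one go through a fixed set of $d$ short words, in which they can be permuted in any way. The remaining one goes through a long word, which dictates the permutation applied to the others. Since the group may be transitive, the coverings must also be able to exchange their roles.

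From now on, the alphabet is $\{a, b\}$. For a permutation $\tau$ of $[N]$, let
\[
    B_\tau = \{a^N\} \cup \{a^i b a^{N-1-i\tau} \mid i \in [N]\}.
\]
It is a bifix code with $N+1$ words, because the exponents on the left of $b$ are distinct and smaller than $N$, and so are those on the right. These classical codes realize the groups generated by an $N$-cycle and one other permutation, a case treated by Perrin (see~\cite[Section~7.2]{bifix_Sturmian}). Indeed, in the literal automaton of any finite prefix code containing $a^N$ and $a^i b a^{N-1-i\tau}$, we have
\begin{equation}\label{E:bayonet}
    a^i \cdot a = a^{(i+1) \bmod N} \quad \text{and} \quad a^i \cdot ba^{N-1} = a^{i\tau}.
\end{equation}

For the rest of this section, we fix $d \geq 5$ and $N = d-1$, and $\tau$ is the transposition $(1\ 2)$. In particular, $\tau$ fixes $0$ and $N-1$. We set
\[
    y = ba^{N-1} \quad \text{and} \quad z = ba^{N-2}b.
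\]

\begin{defi}
A \emph{segment} is a word of $a^{N-1}\{a, y\}^*$. A \emph{long word} is a word of the form $zsz$ or $zsztz$, where $s$ and $t$ are segments.
\end{defi}

If $s_1, \dots, s_m$ are segments, two consecutive letters $b$ of $z s_1 z \dots s_m z$ are separated by at least $N-1$ letters $a$, unless they are in the same displayed factor $z$. This word thus has no other occurrence of $z$. It follows that the first and last segments of a long word are well defined, and that $zsz$ and $ztz$ are neither prefix nor suffix comparable if $s$ and $t$ are distinct segments.

\begin{lem}\label{L:bifix}
Let $Y$ be a finite non-empty set of long words whose first segments are pairwise distinct and whose last segments are pairwise distinct. Then $B_\tau \cup Y$ is a bifix code.
\end{lem}
\begin{proof}
We have seen that $B_\tau$ and $Y$ are bifix codes. The only word of $B_\tau$ beginning with $b$ is $ba^{N-1}$, which is not prefix comparable with $z$. The only one ending with $b$ is $a^{N-1}b$, which is not suffix comparable with $z$. As long words begin and end with $z$, this concludes the proof.
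\end{proof}

Let $\Omega = [N] \cup \{\infty\}$ and let $\kappa$ be the transposition $(0\ \infty)$. The permutations of $[N]$ are seen as permutations of $\Omega$ fixing $\infty$. In the literal automaton of a code given by Lemma~\ref{L:bifix}, we consider the states
\[
    q_0 = \eps, \qquad q_i = a^{i\tau - 1}b \quad (1 \leq i < N), \qquad q_\infty = z.
\]
They form the set $I = \{\eps, b, ab, \dots, a^{N-2}b, z\}$, which has $d$ elements.

\begin{lem}\label{L:segments}
For each segment $s$, there is a permutation $\lambda_s$ of $[N]$, independent of $Y$, such that
\[
    q_i \cdot sz = q_{i \lambda_s \kappa} \quad \text{for all } i \in [N].
\]
Moreover, each permutation of $[N]$ is equal to $\lambda_s$ for infinitely many segments $s$.
\end{lem}
\begin{proof}
The word $a^{N-1}$ sends $\eps$ to $a^{N-1}$ and, for $j \leq N-2$, it sends $a^j b$ to $a^{j\tau}$. It thus induces a bijection from $\{q_i \mid i \in [N]\}$ to $\{a^j \mid j \in [N]\}$. By~\eqref{E:bayonet}, the words $a$ and $y$ permute this last set, so we can define $\lambda_s$ by $q_i \cdot s = a^{i\lambda_s}$. They act as an $N$-cycle and as a transposition of two consecutive points of this cycle, hence their products give all the permutations of $[N]$. As $\lambda_{sa^N} = \lambda_s$, each permutation is obtained infinitely often.

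It remains to check that $a^j \cdot z = q_{j\kappa}$ for all $j \in [N]$. If $j \neq 0$, then $j\tau \geq 1$ and $a^j \cdot ba^{N-2} = a^{j\tau - 1}$, so $a^j \cdot z = q_j$. If $j = 0$, then $\eps \cdot z = q_\infty$ because $z$ is a proper prefix of the words of $Y$.
\end{proof}

\begin{prop}\label{P:construction}
Let $g_1, \dots, g_k$ be permutations of $\Omega$, exactly $h$ of which map $\infty$ to $0$. If $h \geq 1$, the group that they generate is a syntactic group of a bifix code with $d + 2k - h$ words.
\end{prop}
\begin{proof}
We can assume that $\infty g_r = 0$ if and only if $r \leq h$. We choose segments as follows, all of them distinct. This is possible by Lemma~\ref{L:segments}.
\begin{itemize}
\item
    If $r \leq h$, then $g_r \kappa$ fixes $\infty$. We take $s_r$ such that $g_r = \lambda_{s_r} \kappa$, and we set
    \[
        Y_r = \{z s_r z\}, \qquad w_r = s_r z.
    \]
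\item
    If $r > h$, then $\infty g_r \kappa \in [N]$. Let $\lambda'$ be a permutation of $[N]$ mapping $0$ to this point. The permutation $\lambda = g_r \kappa \lambda'^{-1} \kappa$ fixes $\infty$, and $g_r = \lambda \kappa \lambda' \kappa$. We take $s_r, t_r, s'_r$ such that $\lambda_{s_r} = \lambda$, $\lambda_{t_r}$ is the identity and $\lambda_{s'_r} = \lambda'$. We set (see Figure~\ref{F:overlap})
    \[
        Y_r = \{z s_r z t_r z,\ z t_r z s'_r z\}, \qquad w_r = s_r z t_r z s'_r z.
    \]
\end{itemize}
Let $Y$ be the union of the sets $Y_r$. By Lemma~\ref{L:bifix}, $X = B_\tau \cup Y$ is a bifix code, and it has $d + 2k - h$ words. By Lemma~\ref{L:literal}, it suffices to prove that $G_X(I)$ is generated by $g_1, \dots, g_k$ and that $I$ is stable.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}
    \draw (0,0) rectangle (10,0.6);
    \foreach \x in {0.7,3.1,3.8,6.2,6.9,9.3} \draw (\x,0) -- (\x,0.6);
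    \foreach \x in {0.35,3.45,6.55,9.65} \node at (\x,0.3) {$z$};
    \node at (1.9,0.3) {$s_r$};
    \node at (5,0.3) {$t_r$};
    \node at (8.1,0.3) {$s'_r$};
    \draw[thick] (0,0.75) -- (0,0.95) -- (6.9,0.95) -- (6.9,0.75);
    \draw[thick] (3.1,-0.15) -- (3.1,-0.35) -- (10,-0.35) -- (10,-0.15);
\end{tikzpicture}
\end{center}
\caption{For $r > h$, the two words of $Y_r$ overlap in $zw_r$. They are used by two different coverings.}
\label{F:overlap}
\end{figure}

We first show that $q_i \cdot w_r = q_{i g_r}$ for all $i \in \Omega$. If $r \leq h$, this follows from Lemma~\ref{L:segments} and from $q_\infty \cdot s_r z = q_0$. If $r > h$, there are three cases, with $\lambda$ and $\lambda'$ as above.
\begin{itemize}
\item
    If $i = \infty$, then $q_i \cdot s_r z t_r z = q_0$, so $q_i \cdot w_r = q_{0\lambda'\kappa}$.
\item
    If $i\lambda = 0$, then $q_i \cdot s_r z = z$ and $z \cdot t_r z s'_r z = \eps$, so $q_i \cdot w_r = q_0$.
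\item
    Otherwise, $q_i \cdot s_r z = q_{i\lambda}$ and this state is fixed by $t_r z$, so $q_i \cdot w_r = q_{i\lambda\lambda'\kappa}$.
\end{itemize}
In each case, the last index is $i\lambda\kappa\lambda'\kappa = ig_r$.

We now show that a non-empty word $w$ such that $I \cdot w = I$ begins with one of the words $w_r$. By induction, it is then a product of these words, and $G_X(I)$ is the expected group. The infinite word $\xi = www\dots$ can be read from every state of $I$. Observe that, if an infinite word $\eta$ can be read from the state $z$, then $z\eta$ begins with a word of $X$, which must be in $Y$. Applying this to $\xi$, we are in one of the following situations.
\begin{itemize}
\item
    The word $\xi$ begins with $s_r z = w_r$ for some $r \leq h$.
\item
    The word $\xi$ begins with $s_r z t_r z$ for some $r > h$. Write $\xi = s_r z \eta$. By Lemma~\ref{L:segments}, $z \in I \cdot s_r z$, so $z\eta$ begins with a word of $Y$. Its first segment is $t_r$, hence it is $z t_r z s'_r z$ and $\xi$ begins with $w_r$.
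\item
    The word $\xi$ begins with $t_r z s'_r z$ for some $r > h$. As $z \in I \cdot t_r z$, the same argument gives a word of $Y$ whose first segment is $s'_r$. There is no such word, so this case does not occur.
\end{itemize}
Thus $w$ is prefix comparable with some $w_r$. Suppose that it is a proper prefix of $w_r$. If $r \leq h$, or if $r > h$ and $|w| < |s_r z t_r z|$, then $I \cdot w$ contains the state $zw$. Otherwise, $w = s_r z v$ where $v$ is a non-empty proper prefix of $t_r z s'_r z$, and $I \cdot w$ contains the state $zv$. Neither state is in $I$, a contradiction. Therefore, $w$ begins with $w_r$.

Finally, let $u = w_1^m = (s_1 z)^m$ be at least as long as every word of $X$. We have $I \cdot u = I$. Let $p \neq \eps$ be a state of $P \cdot u$. It is a suffix of $u$, and $u$ ends with $z$. If $p$ contains only one letter $b$, then $p = a^j b$ with $j \leq N-2$. Otherwise, $p$ is a proper prefix of a long word and begins with $z$. It is then of the form $z(s_1 z)^j$, and $j = 0$ since $z s_1 z \in X$. In both cases $p \in I$, so $P \cdot u = I$ and $I$ is stable.
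\end{proof}

\begin{thm}\label{T:upper}
Every permutation group of degree $d \geq 5$ and rank $k \geq 1$ is a syntactic group of a bifix code on two letters with at most $d + 2k - 1$ words.
\end{thm}
\begin{proof}
Let $g_1, \dots, g_k$ generate the group. As $k$ is minimal, $g_1$ is not the identity. We can thus identify the points with the elements of $\Omega$ in such a way that $\infty g_1 = 0$, and apply Proposition~\ref{P:construction}.
\end{proof}

\begin{cor}\label{C:false}
Every permutation group of degree $d$ and rank $k \geq 3$ is a syntactic group of a bifix code with fewer than $(k-1)d+1$ words. In particular, the rank conjecture fails for every transitive group of rank at least $3$.
\end{cor}
\begin{proof}
The subgroups of the symmetric group on four points have rank at most $2$, so $d \geq 5$. Theorem~\ref{T:upper} applies, and
\[
    (k-1)d + 1 - (d + 2k - 1) = (k-2)(d-2) - 2 > 0. \qedhere
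\]
\end{proof}

\begin{ex}
Let $d = 8$, so that $y = ba^6$ and $z = ba^5b$. We take the segments
\[
    s_1 = a^6, \qquad s_2 = a^8 y a^6 y a y a^5, \qquad s_3 = a^8 y a^5 y a^6 y a^6 y a y a y.
\]
The permutations $g_r = \lambda_{s_r}\kappa$ are
\[
    g_1 = (\infty\ 0\ 6\ 5\ 4\ 3\ 1\ 2), \qquad g_2 = g_1 (1\ 6), \qquad g_3 = g_1 (\infty\ 6)(1\ 4).
\]
If we renumber the points from $0$ to $7$ along the cycle $g_1$, starting at $\infty$, the group is generated by $(0\ 1 \dots 7)$, $(2\ 6)$ and $(0\ 2)(4\ 6)$. It is transitive and it permutes the congruence classes modulo $2$, $4$ and $8$. The signs of these three actions define a morphism onto $(\Z/2\Z)^3$, so its rank is $3$. The conjecture asks for $17$ words, but it is a syntactic group of the bifix code with $11$ words
\[
    \{a^7,\ ba^6,\ aba^4,\ a^2ba^5,\ a^3ba^3,\ a^4ba^2,\ a^5ba,\ a^6b,\ zs_1z,\ zs_2z,\ zs_3z\}.
\]
\end{ex}

Let $\nu(G)$ denote the least number of words of a bifix code having $G$ as a syntactic group. To estimate it in terms of the degree alone, we use the following result.

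\begin{thm}[Lucchini, Menegazzo and Morigi~\cite{LMM}]\label{T:LMM}
There is a constant $c$ such that every transitive permutation group of degree $d \geq 2$ has rank at most $cd/\sqrt{\log d}$.
\end{thm}

\begin{cor}
There is a constant $C$ such that, for every non-cyclic transitive group $G$ of degree $d \geq 5$,
\[
    d + 1 \leq \nu(G) \leq d + \frac{Cd}{\sqrt{\log d}}.
\]
\end{cor}
\begin{proof}
The first inequality is given by Proposition~\ref{P:lower}, and the second one by Theorems~\ref{T:upper} and~\ref{T:LMM}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Codes reaching the lower bound}\label{S:sharp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the previous section, each generator still costs one or two words. One could therefore hope for a weaker form of the conjecture, with a lower bound on $\Card X - d$ that grows with the rank. We now show that there is no such bound.

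By~\eqref{E:budget}, a code on two letters with $d+2$ words has exactly $d+1$ states at which a covering splits. A right special vertex of a graph of $d$ coverings contains all these states but one. To obtain a large rank, we thus need the missing state to take many different values. This is the purpose of the following construction.

\begin{prop}\label{P:one missing state}
Let $1 \leq m < d$ and $\Omega = [d] \cup \{\infty\}$. Let $\gamma$ be the permutation of $\Omega$ that fixes $\infty$ and maps $i \in [d]$ to $(i+1) \bmod d$. Let $\beta$ be a permutation of $\Omega$ that does not fix $\infty$, and let $H$ be the stabilizer of $\infty$ in the group $\langle \gamma^m, \beta \rangle$. Then the group $\langle \gamma, H \rangle$, acting on $[d]$, is a syntactic group of a bifix code on two letters with $d+2$ words.
\end{prop}
\begin{proof}
Let $i_0 = \infty\beta^{-1}$ and let $\tau$ be the permutation of $[d]$ such that $i_0 \tau = \infty\beta$ and $i\tau = i\beta$ for $i \neq i_0$. We set $y = ba^{d-1}$, $e = d-1-i_0\tau$ and
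\[
    X = \big(B_\tau \setminus \{a^{i_0} b a^e\}\big) \cup \{a^{i_0} y b a^e,\ a^{i_0} y a^m b a^e\}.
\]
The two new words begin with $a^{i_0}b$ and end with $ba^e$, so they are neither prefix nor suffix comparable with the other words. They are not comparable with each other either, since their two letters $b$ are at different distances. Thus $X$ is a bifix code with $d+2$ words.

Let $q_i = a^i$ for $i \in [d]$ and let $q_\infty = a^{i_0}y$. We set $K = \{q_i \mid i \in \Omega\}$ and $I = K \setminus \{q_\infty\}$. The letter $a$ permutes $I$ as $\gamma$ does. If $n$ is large enough, the states of $P \cdot a^n$ are powers of $a$, so $I$ is stable. By~\eqref{E:bayonet} and the definition of the two new words, we also have
\begin{equation}\label{E:action}
    q_i \cdot y = q_{i\beta} \quad \text{and} \quad q_i \cdot a^m y = q_{i\gamma^m\beta} \qquad \text{for all } i \in \Omega.
\end{equation}
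Hence, the permutations of $K$ induced by the words of $\{y, a^m y\}^*$ are the elements of $\langle \gamma^m, \beta \rangle$, and those that preserve $I$ are the elements of $H$. This shows that $G_X(I)$ contains $\langle \gamma, H \rangle$. By Lemma~\ref{L:literal}, only the converse inclusion remains.

Let $J \subseteq K$ be a set of $d$ states, and assume that $a^j b$ can be read from each of them. If $J \neq I$, then $q_\infty \in J$, which forces $j \in \{0, m\}$. Whether or not $J = I$, it follows from~\eqref{E:action} that $J \cdot a^j y$ is again a set of $d$ states of $K$. It therefore contains $q_0$ or $q_\infty$, and we consider the corresponding path. If it ends at $q_\infty$, it reads the last factor $y$ from the state $a^{i_0}$. If it ends at $q_0$, it reads this factor as the end $ba^{d-1}$ of a word of $X$. In both cases, for all $n < d-1$, the state reached on this path after $a^j b a^n$ contains the letter $b$ and can only be followed by $a$. Thus $J \cdot a^j b a^n \neq I$, and $a^j b a^n b$ cannot be read from all the states of $J$.

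Now let $w$ be such that $I \cdot w = I$. Applying the previous paragraph to the successive occurrences of $b$ in $w$, we see that each of them is followed by $a^{d-1}$. We can then write
\[
    w = a^{j_1} y \dots a^{j_r} y\, a^{j_{r+1}},
\]
and the sets $J_n = I \cdot a^{j_1} y \dots a^{j_n} y$, $0 \leq n \leq r$, consist of $d$ states of $K$. We have $J_r = I$, because no power of $a$ leads from $q_\infty$ to $I$. Moreover, if $J_n \neq I$, then $j_{n+1} \in \{0, m\}$. Cutting $w$ at the indices $n$ such that $J_n = I$, we express it as a product of powers of $a$ and of words of $\{y, a^m y\}^*$ that preserve $I$. It thus induces an element of $\langle \gamma, H \rangle$.
\end{proof}

A stabilizer in a group with two generators can have a large rank. We must however make sure that the rank stays large when the cycle $\gamma$ is added. For this, we use a wreath product in its product action.

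\begin{lem}\label{L:large rank}
Let $k \geq 3$. For infinitely many even integers $d$, one can choose $\beta$ in Proposition~\ref{P:one missing state}, with $m = d/2$, so that $\langle \gamma, H \rangle$ has rank exactly $k$.
\end{lem}
\begin{proof}
Let $s = k-1$, let $p_1, \dots, p_s$ be distinct odd primes and let $M = 2p_1 \dots p_s$. We represent the elements of $T = \Z/(2s+1)\Z$ by $-s, \dots, s$. For $1 \leq j \leq s$, let $u_j = u_{-j}$ be the element of $\Z/M\Z$ that is congruent to $-1$ modulo $p_j$ and to $1$ modulo the other prime divisors of $M$. We also set $u_0 = 1$. These elements generate a multiplicative group $U$ isomorphic to $(\Z/2\Z)^s$. Let $L$ be the group of the permutations $x \mapsto ux + v$ of $\Z/M\Z$, with $u \in U$ and $v \in \Z/M\Z$. Sending this permutation to $(u, v \bmod 2)$ defines a morphism from $L$ onto $U \times \Z/2\Z$. The rank of $L$ is therefore at least $k$.

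We first build $\Omega$ as an abstract set, and we will number its points afterwards. Let $F$ be the set of pairs $(f, e)$, where $f$ is a map from $T$ to $(\Z/M\Z) \setminus \{0\}$ and $e \in \Z/2\Z$. Let $\ell = 2(M-1)^{2s}$ and let $D$ be a set with $\ell - 2s$ elements, which is a positive even number. We define $\Omega$ as the disjoint union of $T$, $F$ and $D$, and $\infty$ as the element $0$ of $T$. Let $\alpha$ and $\beta$ be the permutations of $\Omega$ acting as follows.
\begin{itemize}
\item
    For $j \in T$, we set $j\alpha = -j$ and $j\beta = j+1$.
\item
    For $(f,e) \in F$, we set $(f, e)\alpha = (i \mapsto u_i f(-i),\ e+1)$ and $(f, e)\beta = (i \mapsto f(i-1),\ e)$.
\item
    On $D$, $\alpha$ is an involution without fixed point and $\beta$ is the identity.
\end{itemize}
Then $\alpha$ is an involution whose only fixed point is $\infty$, and $\beta^{2s+1}$ is the identity.

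The orbit of $\infty$ under $\langle \alpha, \beta \rangle$ is $T$, and $\beta^j$ maps $\infty$ to $j$. By Schreier's lemma applied to the transversal $\{\beta^j \mid j \in T\}$, the stabilizer $H$ of $\infty$ is generated by the permutations $h_j = \beta^j \alpha \beta^j$, $j \in T$. As $h_0 = \alpha$ and $h_{-j} = h_j^{-1}$, we get
\[
    H = \langle \alpha, h_1, \dots, h_s \rangle.
\]

Let $\varphi : \Omega \setminus \{\infty\} \to \Z/M\Z$ map $(f, e) \in F$ to $f(0)$ and all the other points to $0$. Each fiber of $\varphi$ has $\ell$ elements, so $\Omega \setminus \{\infty\}$ has $d := M\ell$ elements. The set $F$ is preserved by $\alpha$ and $\beta$, and
\[
    (f, e) h_j = (i \mapsto u_{i-j} f(-i),\ e+1).
\]
Consequently,
\begin{equation}\label{E:fibers}
    \varphi(x h_j) = u_j \varphi(x) \quad \text{for all } x \in \Omega \setminus \{\infty\} \text{ and } j \in T.
\end{equation}
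For $j = 0$, this shows that each fiber is the union of $\ell/2$ orbits of $\alpha$ of size $2$. Similarly, as $M$ divides $d/2$, each congruence class modulo $M$ in $[d]$ is the union of $\ell/2$ pairs $\{i, i + d/2\}$. We can thus identify $\Omega \setminus \{\infty\}$ with $[d]$ in such a way that $\varphi(i) = i \bmod M$ and $\alpha = \gamma^{d/2}$.

With this numbering, $H$ is the group of Proposition~\ref{P:one missing state} for $m = d/2$, and $\langle \gamma, H \rangle$ is generated by the $k$ elements $\gamma, h_1, \dots, h_s$. They all permute the fibers of $\varphi$: the cycle $\gamma$ acts on them as $x \mapsto x+1$ and, by~\eqref{E:fibers}, $h_j$ acts as $x \mapsto u_j x$. Hence, $L$ is a quotient of $\langle \gamma, H \rangle$, which then has rank exactly $k$. Taking larger primes gives arbitrarily large values of $d$.
\end{proof}

We can now state the corrected form of the rank conjecture.

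\begin{thm}\label{T:sharp}
Let $k \geq 3$.
\begin{enumerate}
\item
    A finite prefix code with a syntactic group of degree $d$ and rank $k$ has at least $d+2$ words.
\item
    For infinitely many $d$, there is a bifix code on two letters with exactly $d+2$ words that has a transitive syntactic group of degree $d$ and rank $k$.
\end{enumerate}
\end{thm}
\begin{proof}
The first item is part of Proposition~\ref{P:lower}. The second one follows from Proposition~\ref{P:one missing state} and Lemma~\ref{L:large rank}, the group being transitive because it contains the $d$-cycle $\gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The rank conjecture holds for a transitive group if and only if its rank is at most $2$. For each larger rank, the minimum of $\nu(G) - d$ over the transitive groups of that rank is $2$. We have not determined the exact value of $\nu(G)$ for each individual group, and we end with two questions in that direction.
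\begin{enumerate}
\item
    For a transitive group $G$ of degree $d$ and rank $k \geq 3$, we have $2 \leq \nu(G) - d \leq 2k-1$. Is $\nu(G) - d$ bounded independently of $G$?
\item
    The degrees obtained in Lemma~\ref{L:large rank} are very large compared to $k$, whereas Proposition~\ref{P:lower} only gives $k \leq d+2$ for a code with $d+2$ words. How large can the rank of a transitive syntactic group of degree $d$ be for such a code?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{bifix_Sturmian}
J.~Berstel, C.~De~Felice, D.~Perrin, C.~Reutenauer, and G.~Rindone.
\newblock Bifix codes and Sturmian words.
\newblock \emph{J. Algebra}, 369:146--202, 2012.

\bibitem{survey}
J.~Berstel, C.~De~Felice, D.~Perrin, C.~Reutenauer, and G.~Rindone.
\newblock Recent results on syntactic groups of prefix codes.
\newblock \emph{European J. Combin.}, 33:1386--1401, 2012.

\bibitem{codes}
J.~Berstel, D.~Perrin, and C.~Reutenauer.
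\newblock \emph{Codes and Automata}.
\newblock Cambridge University Press, 2009.

\bibitem{Gheeraert}
F.~Gheeraert.
\newblock Some properties of morphic images of (eventually) dendric words.
\newblock arXiv preprint, 2022.

\bibitem{LMM}
A.~Lucchini, F.~Menegazzo, and M.~Morigi.
\newblock Asymptotic results for transitive permutation groups.
\newblock \emph{Bull. London Math. Soc.}, 32:191--195, 2000.

\bibitem{Perrin}
D.~Perrin.
\newblock Sur les groupes dans les mono\"ides finis.
\newblock In \emph{Noncommutative Structures in Algebra and Geometric Combinatorics (Naples, 1978)}. CNR, Rome, 1981.

\bibitem{Perrin_Rindone}
D.~Perrin and G.~Rindone.
\newblock On syntactic groups.
\newblock \emph{Bull. Belg. Math. Soc. Simon Stevin}, 10(5):749--759, 2003.

\bibitem{Schutzenberger}
M.-P. Sch\"utzenberger.
\newblock A property of finitely generated submonoids of free monoids.
\newblock In \emph{Algebraic Theory of Semigroups (Szeged, 1976)}. North-Holland, 1979.

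\end{thebibliography}

\end{document}
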